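# A short proof of the generalized Springer correspondence for disconnected groups

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $G$ be an affine algebraic group over an algebraically closed field $\mathbf k$ of any characteristic, with $G^0$ reductive. Let $D$ be a connected component of $G$. Write $\mathcal N_D$ for the set of pairs $(\mathbf c,\mathcal F)$ formed by a unipotent $G^0$-conjugacy class in $D$ and an irreducible $G^0$-equivariant local system on it, up to isomorphism. The main result of Lusztig's paper [L4] is a canonical bijection
$$\mathcal N_D\ \longleftrightarrow\ \bigsqcup_{(L,\mathbf c_1,\mathcal F_1)}\operatorname{Irr}W .$$
Here $(L,\mathbf c_1,\mathcal F_1)$ runs over the cuspidal data up to conjugacy, and $W=N_{G^0}(\mathbf c_1L)/L$ is a finite Coxeter group [L4, 11.7, 11.10]. We give a shorter proof, in the same generality and with the same bijection. The full statement is Theorem 5.4. The applications in [L4, §§12–14] are not revisited.

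The proof in [L4, §§7–11] extends the one for connected groups in [L2]. It appears to be the only one available in this generality. Later treatments such as [AHJR], [Gu], [DS] work on a complex Lie algebra, where the Fourier transform is available. They do not reach unipotent classes outside $G^0$, which exist only in positive characteristic.

The central difficulty is the following. A cuspidal datum gives a complex $\tilde K$ on $D$, with restriction $K$ to the unipotent set, and one must show that $\operatorname{End}\tilde K=\operatorname{End}K$. We obtain this from a chain of inequalities
$$|W_C|\le\dim\operatorname{End}(\tilde K|_Y)\le\dim\operatorname{End}\tilde K\le\dim\operatorname{End}K\le|W_C| ,$$
where $Y$ is open and dense in the support of $\tilde K$ and $W_C\subset W$ is the stabilizer of the datum. The last two inequalities come from a diagram chase along the Mackey filtration (2.4). The same filtration shows that induced complexes have no endomorphisms of negative degree, so they are perverse by the hard Lefschetz theorem (1.5).

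As a result, the dimension estimates and the intersection cohomology description of $\tilde K$, which [L4] imports from [L3, §§4–5], become corollaries. We do not need the stratification of $G$, the sheaves on the variety of quasi-semisimple classes [L4, §7], the weight arguments [L4, 7.6, 8.3, 9.6], or the restriction theorem [L4, §9]. No result of [L4] is used.

Several ingredients are due to others, although we prove them here.

- The Mackey formula goes back to [L5, 15.2] and [MS]. Our proof follows the versions for stacks in [Gu] and [DS]; see also [L6, §37] and [BH]. It is used to separate induction series in [AHJR].
- Constructing endomorphisms on a generic locus is the method of [L1], [L2]. Combining injectivity with a dimension count goes back to [BM].
- Proposition 1.6 is a sheaf-theoretic form of the Steinberg variety argument of [L2, §1]. For connected groups a more general exactness theorem is proved differently in [BY].
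- The top-degree argument in 3.2, the two classes in §4, and the reduction to rank one in §5 are Lusztig's ideas [L2], [L4, 8.6, §§10–11]. The chamber argument in 5.2 is of a standard kind; compare [H].

What we believe to be new is Proposition 2.4, together with this use of Lemma 1.5.

We use the textbook theory of connected reductive groups, the formalism of $\bar{\mathbf Q}_l$-sheaves on quotient stacks [LO], and the following three results.

**(F)** $G$ has finitely many unipotent $G^0$-conjugacy classes [Sp, I, 4.1].

**(HL)** Let $f$ be a projective morphism of varieties, and let $I$ be the simple perverse sheaf attached to an irreducible local system with finite monodromy. Then each ${}^pH^i(f_*I)$ is semisimple, and ${}^pH^{-i}(f_*I)\cong{}^pH^i(f_*I)$. See [BBD, 5.3.8, 5.4.10, §6] and, for arbitrary $\mathbf k$, [SZ, 3.3].

**(R)** Let $\mathfrak H$ be a finite set of linear hyperplanes in a Euclidean space, stable under the reflections in its members. The group generated by these reflections is transitive on chambers. It is a Coxeter group on the reflections in the walls of any chamber [Bo, V, §3].

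We write ${}^nX=nXn^{-1}$, and use the same notation for transport of sheaves. The set of unipotent elements of $X\subset G$ is $X^\omega$. For a cocharacter $\chi$ of $G^0$, $P_\chi$ is the parabolic whose Lie algebra is the sum of the nonnegative weight spaces of $\chi$. Verdier duality is $\mathfrak D$, the dual of a local system $\mathcal F$ is $\mathcal F^*$, and Tate twists are omitted.

## Contents

1. Induction and restriction.
2. The algebra $\mathbf E$.
3. The partition of $\mathcal N_D$.
4. Two unipotent classes.
5. The Coxeter group.

## 1. Induction and restriction

**1.1.** A *$D$-parabolic* is a parabolic $P$ of $G^0$ such that $D_P=D\cap N_GP$ is nonempty. Let $U$ be its unipotent radical and $L$ a Levi subgroup. Since the Levi subgroups of $P$ are conjugate under $U$, the set $\delta=D_P\cap N_GL$ is a single $L$-coset, and $D_P=\delta U$. We call $(P,L,\delta)$ a *triple for $D$*. Let $\pi:D_P\to\delta$ be the projection. An element $g$ is unipotent if and only if $\pi(g)$ is.

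The coset $\delta$ is a component of $N_GL$, whose identity component is $L$. So anything defined for $D$ is also defined for $\delta$.

Let $T$ be the largest central torus of $L$ that commutes with $\delta$.

(a) *There is a cocharacter $\chi$ of $T$ with $P=P_\chi$ and $L=Z_{G^0}(\chi)$.*

Indeed, take a central cocharacter of $L$ with positive weights on $\operatorname{Lie}U$, and sum over its finite orbit under an element of $\delta$ (compare [L3, 1.17]). It follows that $Z_{G^0}(T)=L$, and that $(P_{-\chi},L,\delta)$ is also a triple for $D$.

**1.2.** Let $\mathcal D(D)$ be the bounded constructible derived category of the stack $[D/G^0]$, with its perverse $t$-structure. For $B\in\mathcal D(D)$, let $\underline B$ be its inverse image on $D$, shifted by $[\dim G]$. The functor $B\mapsto\underline B$ is $t$-exact and commutes with $\mathfrak D$. Since $G^0$ is connected, it is fully faithful on perverse sheaves, with image closed under subquotients.

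Let $B^\omega$ be the restriction of $B$ to $D^\omega$, extended by zero. Let $\mathcal D^\omega(D)$ be the subcategory of objects supported on $D^\omega$.

For $(\mathbf c,\mathcal F)\in\mathcal N_D$, the extensions $j_!,j_{!*},j_*$ of $\mathcal F[\dim\mathbf c]$ along $j:\mathbf c\to D$ define objects
$$\Delta(\mathbf c,\mathcal F)\in\mathcal D^{\le0},\qquad I(\mathbf c,\mathcal F),\qquad\nabla(\mathbf c,\mathcal F)\in\mathcal D^{\ge0}.$$
By (F), the $I(\mathbf c,\mathcal F)$ are all the simple perverse sheaves in $\mathcal D^\omega(D)$. Each is the head of ${}^pH^0\Delta(\mathbf c,\mathcal F)$ and the socle of ${}^pH^0\nabla(\mathbf c,\mathcal F)$. Equivariant local systems on $\mathbf c$ have finite monodromy and are semisimple.

An object $B\in\mathcal D^\omega(D)$ lies in $\mathcal D^{\le0}$ if and only if $\mathcal H^i\underline B|_{\mathbf c}=0$ for all $\mathbf c$ and all $i>-\dim\mathbf c$. In that case we put $B_{\mathbf c}=\mathcal H^{-\dim\mathbf c}\underline B|_{\mathbf c}$, and adjunction gives

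(a) $\operatorname{Hom}(B,\nabla(\mathbf c,\mathcal F))=\operatorname{Hom}(B_{\mathbf c},\mathcal F)$.

**1.3.** A triple $(P,L,\delta)$ gives a diagram
$$[\delta/L]\xleftarrow{\ q\ }[D_P/P]\xrightarrow{\ p\ }[D/G^0],$$
where $p$ is projective and $q$ is smooth of relative dimension $0$. Put
$$\operatorname{Ind}_P=p_!q^*,\qquad\operatorname{Res}_P=q_!p^*,\qquad\operatorname{Res}'_P=\mathfrak D\operatorname{Res}_P\mathfrak D .$$
Then $\operatorname{Ind}_P$ commutes with $\mathfrak D$. Its left adjoint is $\operatorname{Res}_P$ and its right adjoint is $\operatorname{Res}'_P$. By base change, $\operatorname{Ind}_P$ and $\operatorname{Res}_P$ commute with $B\mapsto B^\omega$. Base change also gives transitivity: for a triple $(P',L',\delta')$ with $P\subset P'$ and $\delta\subset\delta'$,

(a) $\operatorname{Ind}_P=\operatorname{Ind}_{P'}\operatorname{Ind}_{P\cap L'}$.

In terms of varieties, $\underline{\operatorname{Res}_PB}=\pi_!(\underline B|_{D_P})$. For an $L$-stable subvariety $S\subset\delta$, put
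$$X_S=\{(g,xP)\in D\times G^0/P;\ x^{-1}gx\in SU\},\qquad\phi(g,xP)=g .$$
Then $\dim X_S=2\dim U+\dim S$. An equivariant local system $\mathcal F_1$ on $S$ defines a local system $\dot{\mathcal F}_1$ on $X_S$. If $S$ is smooth and irreducible, $\operatorname{Ind}_P$ takes the extension by zero of $\mathcal F_1[\dim S]$ to the direct image under $\phi$ of the extension by zero of $\dot{\mathcal F}_1[\dim X_S]$. The same holds for intermediate extensions.

**Lemma 1.4.** *Let $(P,L,\delta)$, $(P',L',\delta')$ be triples for $D$, and let $B\in\mathcal D(\delta')$. In each double coset in $P\backslash G^0/P'$ choose $n$ such that $L$ and ${}^nL'$ share a maximal torus. Keep only those $n$ with $\delta\cap{}^n\delta'\ne\emptyset$. Then $\operatorname{Res}_P\operatorname{Ind}_{P'}B$ is a successive extension of the objects*
$$\Psi_n(B)=\operatorname{Ind}_{L\cap{}^nP'}\operatorname{Res}_{P\cap{}^nL'}({}^nB),$$
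*one for each such $n$.*

*Proof.* By base change, $\operatorname{Res}_P\operatorname{Ind}_{P'}$ is inverse image followed by direct image with compact support along $[D_P/P]\times_{[D/G^0]}[D_{P'}/P']$. The double cosets stratify this stack, with strata $[(D_P\cap D_{{}^nP'})/(P\cap{}^nP')]$. It is enough to identify the contribution of one stratum. After conjugating $P'$ we may take $n=1$.

Suppose the stratum is nonempty. After multiplication by an element of $P\cap P'$, an element of $D_P\cap D_{P'}$ normalizes the common maximal torus, hence also $L$ and $L'$. So $\epsilon=\delta\cap\delta'$ is nonempty, and is a coset of $M=L\cap L'$.

Put $Q=L\cap P'$, $Q'=P\cap L'$ and $R=U\cap U'$. Then $(Q,M,\epsilon)$ is a triple for $\delta$ and $(Q',M,\epsilon)$ is a triple for $\delta'$. The product decomposition
$$P\cap P'=M\,(L\cap U')\,(U\cap L')\,R$$
shows that $(P\cap P')/R=Q\times_MQ'$ and $(D_P\cap D_{P'})/R=\delta_Q\times_\epsilon\delta'_{Q'}$. Hence
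$$h:[(D_P\cap D_{P'})/(P\cap P')]\longrightarrow[\delta_Q/Q]\times_{[\epsilon/M]}[\delta'_{Q'}/Q']$$
is smooth. Each fibre is the quotient of an affine space of dimension $\dim R$ by the connected unipotent group $R$. Thus $h_!\bar{\mathbf Q}_l=\bar{\mathbf Q}_l$ and $h_!h^*=\mathrm{id}$. We may therefore replace the stratum by the target of $h$, which by base change gives $\Psi_1$. ∎

**Lemma 1.5.** *Let $I\in\mathcal D(\delta)$ be a simple perverse sheaf attached to a local system with finite monodromy, and let $B=\operatorname{Ind}_PI$. If $\operatorname{Hom}(B,B[j])=0$ for all $j<0$, then $B$ is a semisimple perverse sheaf.*

*Proof.* We may assume $B\neq0$. Let $i$ be maximal with ${}^pH^iB\ne0$. By (HL), $i\ge0$ and the lowest perverse degree of $B$ is $-i$. The truncation maps and (HL) give a morphism
$$B\to({}^pH^iB)[-i]\cong({}^pH^{-i}B)[-i]\to B[-2i].$$
It induces an isomorphism on ${}^pH^i$, so it is nonzero. Hence $i=0$. Semisimplicity is part of (HL). ∎

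**Proposition 1.6.** *$\operatorname{Ind}_P$ takes simple perverse sheaves in $\mathcal D^\omega(\delta)$ to semisimple perverse sheaves. Hence, on the categories $\mathcal D^\omega$, the functor $\operatorname{Ind}_P$ is $t$-exact, $\operatorname{Res}_P$ preserves $\mathcal D^{\le0}$, and $\operatorname{Res}'_P$ preserves $\mathcal D^{\ge0}$.*

*Proof.* The second assertion follows from the first by dévissage and adjunction. For the first we use induction on $\dim G$, and may assume $P\ne G^0$. Let $I$ be simple. By the induction hypothesis for $\delta$ and its conjugates, every $\Psi_n(I)$ lies in $\mathcal D^{\le0}$. By 1.4, so does $\operatorname{Res}_P\operatorname{Ind}_PI$. Therefore
$$\operatorname{Hom}(\operatorname{Ind}_PI,\operatorname{Ind}_PI[j])=\operatorname{Hom}(\operatorname{Res}_P\operatorname{Ind}_PI,I[j])=0\qquad(j<0),$$
and 1.5 applies. ∎

**1.7.** Let $\mathbf c\subset D$ and $\mathbf c_1\subset\delta$ be unipotent classes under $G^0$ and $L$ respectively. Let $g\in\mathbf c$ and $u\in\mathbf c_1$. A nonempty variety $Z$ has $H_c^{2\dim Z}(Z,\bar{\mathbf Q}_l)\ne0$. Applying 1.6 to $\operatorname{Ind}_P\Delta(\mathbf c_1,\bar{\mathbf Q}_l)$ and to $\operatorname{Res}_P\Delta(\mathbf c,\bar{\mathbf Q}_l)$, we therefore get

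(a) $2\dim(\phi^{-1}(g)\cap X_{\mathbf c_1})\le\dim X_{\mathbf c_1}-\dim\mathbf c$,

(b) $2\dim(\mathbf c\cap uU)\le\dim\mathbf c-\dim\mathbf c_1$.

## 2. The algebra $\mathbf E$

**2.1.** Let $(\mathbf c,\mathcal F)\in\mathcal N_D$. For a triple $(P,L,\delta)$ and a unipotent class $\mathbf c_1\subset\delta$, let $f:\mathbf c\cap\mathbf c_1U\to\mathbf c_1$ be the restriction of $\pi$. By 1.3,

(a) $(\operatorname{Res}_P\Delta(\mathbf c,\mathcal F))_{\mathbf c_1}=\mathcal H^{\dim\mathbf c-\dim\mathbf c_1}f_!\mathcal F$.

As in [L4, 8.7], the pair $(\mathbf c,\mathcal F)$ is called *cuspidal* if this local system is zero for all $\mathbf c_1$ whenever $P\ne G^0$. Equivalently, $\operatorname{Res}_P\Delta(\mathbf c,\mathcal F)\in\mathcal D^{<0}$ for all $P\ne G^0$.

**Lemma 2.2.** *For $I=I(\mathbf c,\mathcal F)$ the following are equivalent:*

(i) *$(\mathbf c,\mathcal F)$ is cuspidal;*

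(ii) *$I$ is not a constituent of $\operatorname{Ind}_PB$ for any $P\ne G^0$ and any perverse $B\in\mathcal D^\omega(\delta)$;*

(iii) *$\operatorname{Res}_PI\in\mathcal D^{<0}$ for all $P\ne G^0$;*

(iv) *$\operatorname{Res}'_PI\in\mathcal D^{>0}$ for all $P\ne G^0$.*

*Proof.* By exactness, it suffices in (ii) to consider simple $B$. By 1.6 and adjunction, conditions (i), (iii), (iv) say respectively that
$$\operatorname{Hom}(\Delta(\mathbf c,\mathcal F),\operatorname{Ind}_PB),\qquad\operatorname{Hom}(I,\operatorname{Ind}_PB),\qquad\operatorname{Hom}(\operatorname{Ind}_PB,I)$$
vanish for all $P\neq G^0$ and all simple $B$. Since $\operatorname{Ind}_PB$ is semisimple, each space has dimension equal to the multiplicity of $I$ in it. ∎

**2.3.** Let $\mathcal M_D$ be the set of all $(L,\mathbf c_1,\mathcal F_1)$ such that $(\mathbf c_1,\mathcal F_1)$ is a cuspidal element of $\mathcal N_\delta$ for some triple $(P,L,\delta)$. Note that $\delta=\mathbf c_1L$. We fix such a *cuspidal datum* and such a $P$, and put
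$$C=I(\mathbf c_1,\mathcal F_1),\qquad K=\operatorname{Ind}_PC,\qquad W=N_{G^0}\delta/L,\qquad r=\dim T .$$
The group $W$ is finite, being contained in $N_{G^0}L/L$, and it acts on $T$. Let $W_C\subset W$ be the stabilizer of $(\mathbf c_1,\mathcal F_1)$.

Fix an embedding $G\subset GL_N$. Multiplication $m:T\times\delta^\omega\to\delta$ is injective by uniqueness of the Jordan decomposition. It is also finite, because $tu$ and $t$ have the same characteristic polynomial and the characteristic polynomial is a finite map on $T$. So $m$ is a universal homeomorphism onto a closed subvariety.

For $B\in\mathcal D^\omega(\delta)$ put $B_T=m_!(\bar{\mathbf Q}_l\boxtimes B)$. Then $(B_T)^\omega=B$. The functor $B\mapsto B_T[r]$ is $t$-exact, preserves simplicity, and commutes with $\mathfrak D$. For any triple $(Q,M,\epsilon)$ for $\delta$, the same construction with the same torus $T$ applies on $\epsilon$. Base change and duality give

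(a) $\operatorname{Res}_Q(B_T)=(\operatorname{Res}_QB)_T$ and $\operatorname{Res}'_Q(B_T)=(\operatorname{Res}'_QB)_T$.

We put
$$A=C_T,\qquad\tilde K=\operatorname{Ind}_PA,\qquad\mathbf E=\operatorname{End}\tilde K .$$
Thus $A^\omega=C$ and $\tilde K^\omega=K$.

**Proposition 2.4.** (a) *$\tilde K[r]$ is a semisimple perverse sheaf.*

(b) *The restriction map $\mathbf E\to\operatorname{End}K$ is injective.*

(c) *$\dim\operatorname{End}K\le|W_C|$.*

*Proof.* Call $B\in\mathcal D(\delta)$ *good* if

- $\operatorname{Hom}(B,A[j])=0$ and $\operatorname{Hom}(B^\omega,C[j])=0$ for all $j<0$, and
- the restriction map $\operatorname{Hom}(B,A)\to\operatorname{Hom}(B^\omega,C)$ is injective.

Let $B_1\to B\to B_2$ be a distinguished triangle with $B_1,B_2$ good. Then $B$ satisfies the first condition, and we have a commutative diagram with exact rows
$$\begin{array}{ccccccc}
0&\to&\operatorname{Hom}(B_2,A)&\to&\operatorname{Hom}(B,A)&\to&\operatorname{Hom}(B_1,A)\\
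&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\operatorname{Hom}(B_2^\omega,C)&\to&\operatorname{Hom}(B^\omega,C)&\to&\operatorname{Hom}(B_1^\omega,C).
\end{array}$$
The outer vertical maps are injective, so the middle one is too. Thus extensions of good objects are good.

We apply 1.4 with $P'=P$, and show that each $\Psi_n(A)$ is good. Note that $\Psi_n(A)^\omega=\Psi_n(C)$.

Suppose that ${}^nL\ne L$. Then $Q=L\cap{}^nP$ is a proper parabolic of $L$, and $Q'=P\cap{}^nL$ is a proper parabolic of ${}^nL$. By adjunction,
$$\operatorname{Hom}(\Psi_n(A),A[j])=\operatorname{Hom}(\operatorname{Res}_{Q'}{}^nA,\ \operatorname{Res}'_QA[j]).$$
By 2.2 and 2.3(a), we have $\operatorname{Res}_{Q'}{}^nA\in\mathcal D^{<r}$ and $\operatorname{Res}'_QA\in\mathcal D^{>r}$. So this space is zero for all $j\le0$. The same argument applies with $C$ in place of $A$ and $0$ in place of $r$.

Suppose that ${}^nL=L$. Then ${}^n\delta=\delta$, since these two $L$-cosets meet, and $\Psi_n(A)={}^nA$. The objects ${}^nA[r]$, $A[r]$, ${}^nC$, $C$ are simple perverse sheaves, which gives the first condition. A nonzero morphism ${}^nA\to A$ is an isomorphism, so its restriction is nonzero. This gives the second.

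Hence $\operatorname{Res}_P\tilde K$ is good. By adjunction, $\operatorname{Hom}(\tilde K,\tilde K[j])=0$ for $j<0$, and (a) follows from 1.5.

Let $\theta\in\mathbf E$ satisfy $\theta^\omega=0$. Its adjoint is the composite of $\operatorname{Res}_P\theta$ with the counit $\operatorname{Res}_P\tilde K\to A$. This composite restricts to zero on $\delta^\omega$, since $(\operatorname{Res}_P\theta)^\omega=\operatorname{Res}_P(\theta^\omega)$. As $\operatorname{Res}_P\tilde K$ is good, the composite is zero. So $\theta=0$, which proves (b).

Finally,
$$\dim\operatorname{End}K=\dim\operatorname{Hom}(\operatorname{Res}_PK,C)\le\sum_n\dim\operatorname{Hom}(\Psi_n(C),C).$$
By the two cases above, a term equals $1$ if $n$ represents an element of $W_C$, and $0$ otherwise. Distinct $n$ lie in distinct $L$-cosets. This proves (c). ∎

**2.5.** We now construct $|W_C|$ endomorphisms over an open set. Let $T^*$ be the set of $t\in T$ at which the distinct weights of $T$ on $\mathbf k^N$ take distinct values. It is open, dense and $W$-stable. An element $t\in T^*$ has the same centralizer as $T$, both in $GL_N$ and in its Lie algebra. In particular $Z_{G^0}(t)=L$.

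The set $S=T^*\mathbf c_1$ is open in an orbit of $T\times L$, so it is smooth and irreducible. Its closure $\bar S$ is the support of $A$. Put
$$\tilde Y=\{(g,xL)\in D\times G^0/L;\ x^{-1}gx\in S\}.$$

(a) *The map $\tilde Y\to X_S$, $(g,xL)\mapsto(g,xP)$, is an isomorphism.*

Let $y\in S$. Its semisimple part lies in $T^*$, so $Z_U(y)=1$ and $1-\operatorname{Ad}y$ is invertible on $\operatorname{Lie}U$. Hence $v\mapsto vyv^{-1}$ is an open immersion $U\to yU$. Its image is closed, being an orbit of a unipotent group on an affine variety. So $U\times S\to SU$, $(v,y)\mapsto vyv^{-1}$, is an isomorphism on each fibre over $S$, and hence an isomorphism. This gives (a).

Let $W_1\supset W_C$ be the stabilizer of $\mathbf c_1$ in $W$. It acts freely on $\tilde Y=X_S$, with $nL$ acting by $(g,xL)\mapsto(g,xn^{-1}L)$.

(b) *The nonempty fibres of $\phi:X_S\to D$ are the $W_1$-orbits.*

Indeed, suppose that $n\in G^0$ conjugates $tu$ to $t'u'$, where $t,t'\in T^*$ and $u,u'\in\mathbf c_1$. Then ${}^nt=t'$ and ${}^nu=u'$. The first equality gives ${}^nL=L$. The second then gives ${}^n\mathbf c_1=\mathbf c_1$ and ${}^n\delta=\delta$.

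For the rest of this section $\phi$ denotes the proper map $X_{\bar S}\to D$. By (b), its image $\bar Y$ has the same dimension as the irreducible variety $X_{\bar S}$. Therefore
$$Y=\bar Y-\phi(X_{\bar S}-X_S)$$
is open and dense in $\bar Y$, and $\phi^{-1}(Y)\subset X_S$. Let $\mathcal E$ be the irreducible local system on $X_S$ defined by $\bar{\mathbf Q}_l\boxtimes\mathcal F_1$. Up to a shift, $\tilde K|_Y$ is $\phi_*\mathcal E|_Y$. Its stalk at $y\in Y$ is
$$\bigoplus_{z\in\phi^{-1}(y)}\mathcal E_z .$$

For $w\in W_C$ there is an isomorphism $w_*\mathcal E\cong\mathcal E$, unique up to a scalar. It defines an automorphism $\theta_w$ of $\tilde K|_Y$, and

(c) *$\theta_w$ maps each summand $\mathcal E_z$ onto $\mathcal E_{wz}$, and $\theta_w\theta_{w'}\in\bar{\mathbf Q}_l^*\,\theta_{ww'}$.*

Since the action is free, the $\theta_w$ are linearly independent.

**Proposition 2.6.** *The restriction maps $\mathbf E\to\operatorname{End}(\tilde K|_Y)$ and $\mathbf E\to\operatorname{End}K$ are isomorphisms, and*
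$$\mathbf E=\bigoplus_{w\in W_C}\mathbf E_w,\qquad\mathbf E_w=\bar{\mathbf Q}_l\theta_w .$$
*The perverse sheaf $\tilde K[r]$ is the intermediate extension of its restriction to $Y$. The objects $\tilde K$, $K$ and the lines $\mathbf E_w$ are canonically independent of $P$.*

*Proof.* By 2.4(a), and since $Y$ is open in $\bar Y$, the first map is surjective. Together with 2.5 and 2.4(b),(c), this gives
$$|W_C|\le\dim\operatorname{End}(\tilde K|_Y)\le\dim\mathbf E\le\dim\operatorname{End}K\le|W_C| .$$
Equality holds throughout, which proves the first assertion.

No simple summand of $\tilde K[r]$ vanishes on $Y$, since its projector would lie in the kernel of the first map. This proves the second assertion.

The variety $\tilde Y$, its map to $D$, the action of $W_1$ and the local system $\mathcal E$ are all defined without $P$. Given two choices of $P$, we intersect the two dense open sets $Y$ and take intermediate extensions. This proves the third assertion. ∎

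## 3. The partition of $\mathcal N_D$

**3.1.** Let $\mathcal L$ be a local system on a variety $Z$, and let $i\ge2\dim Z$.

(a) *If $H_c^i(Z',\mathcal L)\ne0$ for some locally closed $Z'\subset Z$, then $H_c^i(Z,\mathcal L)\ne0$.*

Indeed, neither group changes when a closed subset of dimension $<i/2$ is removed from $Z$. After a suitable removal, $Z'$ is both open and closed in $Z$.

**Proposition 3.2.** *Let $(\mathbf c,\mathcal F)\in\mathcal N_D$. For $(L,\mathbf c_1,\mathcal F_1)$ and $P$ as in 2.3, the following are equivalent:*

(i) *$I(\mathbf c,\mathcal F)$ is a summand of $K$;*

(ii) *$\mathcal F_1$ occurs in $\mathcal H^{\dim\mathbf c-\dim\mathbf c_1}f_!\mathcal F$, with $f$ as in 2.1;*

(iii) *$\mathcal F^*$ occurs in $B_{\mathbf c}$, where $B=\operatorname{Ind}_P\Delta(\mathbf c_1,\mathcal F_1^*)$.*

*These conditions hold for exactly one $G^0$-orbit in $\mathcal M_D$.*

*Proof.* Adjunction and duality give
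$$\operatorname{Hom}(\operatorname{Res}_P\Delta(\mathbf c,\mathcal F),\nabla(\mathbf c_1,\mathcal F_1))=\operatorname{Hom}(\Delta(\mathbf c,\mathcal F),\mathfrak DB)=\operatorname{Hom}(B,\nabla(\mathbf c,\mathcal F^*)).$$
By 1.2(a) and 2.1(a), conditions (ii) and (iii) are therefore equivalent.

Assume (i). Then $I(\mathbf c,\mathcal F^*)$ is a summand of $\mathfrak DK$, which by 1.6 is a quotient of ${}^pH^0B$. So $\operatorname{Hom}(B,\nabla(\mathbf c,\mathcal F^*))\ne0$, and (iii) holds.

Next choose a triple $(P',L',\delta')$, with $\dim P'$ minimal, such that $I(\mathbf c,\mathcal F)$ is a summand of some $\operatorname{Ind}_{P'}I(\mathbf c_1',\mathcal F_1')$. By 2.2(ii) and transitivity, $(\mathbf c'_1,\mathcal F'_1)$ is cuspidal. So (i) holds for at least one cuspidal datum. In view of 2.6, it remains to show that a datum satisfying (iii) is conjugate to $(L',\mathbf c_1',\mathcal F_1')$.

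Put $B'=\operatorname{Ind}_{P'}\Delta(\mathbf c_1',\mathcal F_1')$. As in the proof that (i) implies (iii), $\mathcal F$ occurs in $B'_{\mathbf c}$. Together with (iii), this gives
$$H_c^0(\mathbf c,\underline B'\otimes\underline B)=H_c^{2\dim\mathbf c}(\mathbf c,B'_{\mathbf c}\otimes B_{\mathbf c})\ne0 .$$
Let $Z=X_{\mathbf c_1'}\times_DX_{\mathbf c_1}$, where the first factor is formed with $P'$, and let $i=\dim X_{\mathbf c_1'}+\dim X_{\mathbf c_1}$. By 1.7(a) and (F), $2\dim Z\le i$. The group just displayed is $H_c^i$ of the part of $Z$ lying over $\mathbf c$, with coefficients in $\dot{\mathcal F}'_1\boxtimes\dot{\mathcal F}_1^*$. So 3.1(a) gives
$$H_c^0(D,\underline B'\otimes\underline B)=H^i_c(Z,\dot{\mathcal F}'_1\boxtimes\dot{\mathcal F}_1^*)\ne0 .$$

The dual of this space is $\operatorname{Hom}(\underline B',\mathfrak D\underline B)$. Since $B'\in\mathcal D^{\le0}$ and $\mathfrak DB\in\mathcal D^{\ge0}$, this is a space of morphisms between perverse sheaves. It therefore equals
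$$\operatorname{Hom}(B',\mathfrak DB)=\operatorname{Hom}(\operatorname{Res}_PB',\nabla(\mathbf c_1,\mathcal F_1)).$$
By 1.4, for some $n$ there is a nonzero morphism
$$\operatorname{Ind}_{L\cap{}^nP'}\operatorname{Res}_{P\cap{}^nL'}{}^n\Delta(\mathbf c_1',\mathcal F_1')\longrightarrow\nabla(\mathbf c_1,\mathcal F_1).$$
The source lies in $\mathcal D^{\le0}$. So its ${}^pH^0$ has as a constituent the socle $C$ of ${}^pH^0\nabla(\mathbf c_1,\mathcal F_1)$.

Cuspidality of $(\mathbf c_1',\mathcal F_1')$ now forces $P\cap{}^nL'={}^nL'$. Cuspidality of $(\mathbf c_1,\mathcal F_1)$ forces $L\cap{}^nP'=L$, by 2.2(ii). These two parabolics have the same Levi subgroup, so ${}^nL'=L$ and ${}^n\delta'=\delta$. We are left with a nonzero morphism ${}^n\Delta(\mathbf c_1',\mathcal F_1')\to\nabla(\mathbf c_1,\mathcal F_1)$. By 1.2(a), ${}^n(\mathbf c_1',\mathcal F_1')=(\mathbf c_1,\mathcal F_1)$. ∎

## 4. Two unipotent classes

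**Lemma 4.1.** *Let $(P,L,\delta)$ be a triple, and let $(\mathbf c_1,\mathcal F_1)\in\mathcal N_\delta$ be any pair. Let $\mathbf c_0$ be the unipotent class in $D$ that meets $\mathbf c_1U$ in a dense set, and put $d=2\dim U+\dim\mathbf c_1$. Then $\dim\mathbf c_0=d$. The perverse sheaf $\operatorname{Ind}_PI(\mathbf c_1,\mathcal F_1)$ is supported on $\bar{\mathbf c}_0$ and is nonzero on $\mathbf c_0$.*

*Proof.* The class $\mathbf c_0$ exists by (F). We have $\phi(X_{\bar{\mathbf c}_1})=\bar{\mathbf c}_0$, which gives the assertion on the support and the inequality $\dim\mathbf c_0\le d$. For some $u\in\mathbf c_1$ the set $\mathbf c_0\cap uU$ is dense in $uU$, so 1.7(b) gives $\dim\mathbf c_0\ge d$.

The image of $X_{\bar{\mathbf c}_1}-X_{\mathbf c_1}$ is $G^0$-stable of dimension $<d$, so it misses $\mathbf c_0$. Thus the fibres over $\mathbf c_0$ are nonempty subsets of $X_{\mathbf c_1}$, and they are finite by 1.7(a). Hence the stalks on $\mathbf c_0$ are nonzero. ∎

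**Lemma 4.2.** *In the setting of 2.3, assume $P\ne G^0$. Then $K$ has a simple summand whose support has dimension $<d$. In particular $|W_C|\ge2$.*

*Proof.* Let $u\in\mathbf c_1$, and let $\hat{\mathbf c}$ be its $G^0$-class. Let $U^-$ be the unipotent radical of $P_{-\chi}$ (see 1.1). Put $a=\dim Z_U(u)$ and $a^-=\dim Z_{U^-}(u)$.

The element $u$ normalizes each factor of the open cell $U^-LU$. So $Z_{U^-}(u)Z_L(u)Z_U(u)$ is open in $Z_{G^0}(u)$, and
$$d-\dim\hat{\mathbf c}=\dim Z_{G^0}(u)-\dim Z_L(u)=a+a^- .$$

The map $v\mapsto(u,vP)$ embeds $Z_{U^-}(u)$ in $\phi^{-1}(u)\cap X_{\mathbf c_1}$. By 1.7(a), $2a^-\le a+a^-$. The same argument for $P_{-\chi}$ gives $2a\le a+a^-$. Hence $a=a^-$, and the fibre has dimension $a$.

The local system $\dot{\mathcal F}_1^*$ is constant on this copy of $Z_{U^-}(u)$, because $v^{-1}uv=u$ there. By 3.1(a),
$$H_c^{2a}(\phi^{-1}(u)\cap X_{\mathbf c_1},\dot{\mathcal F}_1^*)\ne0 .$$
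This is the stalk at $u$ of $B_{\hat{\mathbf c}}$, with $B$ as in 3.2(iii). By 3.2, $K$ has a summand $I(\hat{\mathbf c},\mathcal F)$.

We check that $a>0$. The closed subgroup generated by $u$ and $U$ is unipotent, hence nilpotent. So its nontrivial normal subgroup $U$ meets its centre nontrivially, and $Z_U(u)\ne1$. The group $Z_U(u)$ is connected, because $\chi$ preserves it and contracts it to $1$. Thus $a>0$ and $\dim\hat{\mathbf c}=d-2a<d$.

By 4.1, $K$ is then not simple. So $|W_C|=\dim\operatorname{End}K\ge2$. ∎

## 5. The Coxeter group

**5.1.** We keep the setting of 2.3. Since $Z_{G^0}(T)=L$, the group $W$ acts faithfully on $V=\operatorname{Hom}(\mathbf k^*,T)\otimes\mathbf R$. Choose a $W$-invariant scalar product. Let $\mathfrak H$ be the set of kernels in $V$ of the nonzero weights of $T$ on $\operatorname{Lie}G$. It is $W$-stable. Let $\Omega$ be the chamber containing the cocharacter $\chi$ of 1.1(a).

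For $H\in\mathfrak H$, let $L_H$ be the centralizer in $G^0$ of the cocharacters lying in $H$. This is a Levi subgroup which strictly contains $L$ and is normalized by $\delta$.

If $H$ is a wall of $\Omega$, a cocharacter in the interior of the corresponding face defines a $D$-parabolic $P_H\supset P$ with Levi subgroup $L_H$.

(a) *The $P_H$ are the minimal $D$-parabolics strictly containing $P$.*

Indeed, let $P'\supset P$ be a $D$-parabolic. For $g\in\delta$, the group ${}^gP'$ contains $P$ and is $G^0$-conjugate to $P'$, so it equals $P'$. Thus $\delta$ normalizes $P'$ and its Levi subgroup containing $L$. By 1.1(a), $P'$ is defined by a cocharacter in $\bar\Omega$. So the parabolics $P'$ correspond to the faces of $\bar\Omega$, with inclusions reversed, and (a) follows.

**Proposition 5.2.** *For each $H\in\mathfrak H$, the group $N_{L_H}\delta/L$ consists of $1$ and the reflection $s_H$ in $H$. We have $W_C=W$, and $W$ is a Coxeter group whose simple reflections are the $s_H$ for the walls $H$ of $\Omega$.*

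*Proof.* The group $N_{L_H}\delta/L$ fixes $H$ pointwise, so it is contained in $\{1,s_H\}$. Apply 4.2 to the triple $(P\cap L_H,L,\delta)$ for the component $\delta L_H$ of $N_GL_H$. It shows that at least two elements of $N_{L_H}\delta/L$ fix $(\mathbf c_1,\mathcal F_1)$. This proves the first assertion and shows that $s_H\in W_C$.

By (R), the subgroup $W'\subset W_C$ generated by all the $s_H$ is a Coxeter group on the stated generators, and it is transitive on chambers. If $nL\in W$ stabilizes $\Omega$, then $n$ normalizes $P_\chi=P$, so $n\in N_PL=L$. Hence $W'=W$. ∎

**Lemma 5.3.** *Every element of $\mathbf E$ acts as a scalar on the local system $K_{\mathbf c_0}$, and this local system is irreducible.*

*Proof.* By 4.1, $K_{\mathbf c_0}\neq0$. Let $H$ be a wall of $\Omega$, and put $s=s_H$, $P'=P_H$, $L'=L_H$. Let $U'$ be the unipotent radical of $P'$. Put
$$\tilde K'=\operatorname{Ind}_{P\cap L'}A,\qquad K'=\operatorname{Ind}_{P\cap L'}C,$$
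so that $\tilde K=\operatorname{Ind}_{P'}\tilde K'$ and $K=\operatorname{Ind}_{P'}K'$.

By 4.2, $K'$ has a simple summand $I$ with support of dimension $<d-2\dim U'$. By 2.6, a projector of $K'$ onto $I$ extends to some $e'\in\operatorname{End}\tilde K'$. Put $e=\operatorname{Ind}_{P'}e'\in\mathbf E$. On $K$, the element $e$ is a projector onto $\operatorname{Ind}_{P'}I$. By 4.1, this summand is nonzero and has support of dimension $<d$. Hence $e\ne0$, and $e$ acts as zero on $K_{\mathbf c_0}$.

Now consider the stalk $\bigoplus_z\mathcal E_z$ at a point $y\in Y$ (see 2.5). The map $\phi$ factors through $\phi':(g,xP)\mapsto(g,xP')$. By construction, $e$ is the direct image of an endomorphism of a complex on the target of $\phi'$. So $e$ maps $\mathcal E_z$ into the sum of those $\mathcal E_{z'}$ with $\phi'(z')=\phi'(z)$.

For $w=nL\in W$, we have $\phi'(wz)=\phi'(z)$ exactly when $n\in P'$. Since $N_{P'}L\subset L'$, this means $w\in\{1,s\}$. By 2.5(c) and 2.6,
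$$e=\alpha+\beta\theta_s$$
for some scalars $\alpha,\beta$. As $e$ is nonzero and kills $K_{\mathbf c_0}\ne0$, we have $\beta\ne0$. So $\theta_s$ acts on $K_{\mathbf c_0}$ as the scalar $-\alpha/\beta$.

By 2.5(c) and 5.2, these elements $\theta_s$ generate $\mathbf E$. This proves the first assertion. Since $K$ is semisimple and $\mathbf c_0$ is open in its support, the map $\mathbf E=\operatorname{End}K\to\operatorname{End}K_{\mathbf c_0}$ is surjective. This proves the second. ∎

**Theorem 5.4** (Lusztig). *Let $D$ be a connected component of $G$. For $(L,\mathbf c_1,\mathcal F_1)\in\mathcal M_D$, let $\delta$, $P$, $W$, $K$, $\mathbf E$ be as in 2.3, and let $\mathbf c_0$ be as in 4.1.*

(a) *The group $W=N_{G^0}\delta/L$ fixes $(\mathbf c_1,\mathcal F_1)$. It is a finite Coxeter group, with simple reflections $s_H$ indexed by the minimal $D$-parabolics strictly containing $P$.*

(b) *There is a unique algebra isomorphism $\bar{\mathbf Q}_l[W]\xrightarrow{\sim}\mathbf E=\operatorname{End}K$ that takes each $w$ into $\mathbf E_w$ and makes $W$ act trivially on $K_{\mathbf c_0}$. It does not depend on $P$.*

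(c) *For each $\rho\in\operatorname{Irr}W$ there is a unique $(\mathbf c,\mathcal F)\in\mathcal N_D$ with $\operatorname{Hom}_W(\rho,K)\cong I(\mathbf c,\mathcal F)$. The resulting map*
$$\bigsqcup_{(L,\mathbf c_1,\mathcal F_1)\in G^0\backslash\mathcal M_D}\operatorname{Irr}(N_{G^0}\delta/L)\longrightarrow\mathcal N_D$$
*is a bijection. The cuspidal datum attached to $(\mathbf c,\mathcal F)$ is characterized by 3.2(ii).*

*Proof.* Part (a) is 5.1(a) and 5.2.

By 5.3, each line $\mathbf E_w$ contains exactly one element $b_w$ acting as the identity on $K_{\mathbf c_0}$. Since $\mathbf E_w\mathbf E_{w'}=\mathbf E_{ww'}$, we have $b_wb_{w'}=b_{ww'}$. Independence of $P$ follows from 2.6, as $\mathbf c_0$ is the dense class in the support of $K$. This proves (b).

The perverse sheaf $K$ is semisimple with endomorphism algebra $\bar{\mathbf Q}_l[W]$. So $\rho\mapsto\operatorname{Hom}_W(\rho,K)$ is a bijection from $\operatorname{Irr}W$ onto the set of isomorphism classes of simple summands of $K$. By 3.2, these sets partition $\mathcal N_D$. This proves (c). ∎

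**5.5.** The bijection is canonical. All constructions commute with conjugation by $G^0$, and the stabilizer of a cuspidal datum acts on its group $W$ by inner automorphisms.

It is also the bijection of [L4, 11.10]. Up to a shift, $\tilde K$ is the complex denoted $\phi_!K$ in [L4, 8.1]. The lines $\mathbf E_w$ are those of [L4, 7.10], and the normalization in (b) is that of [L4, 11.9]. (Indexing the lines by $w^{-1}$ instead of $w$ gives the same bijection, since representations of a finite Coxeter group are self-dual.) Finally, condition 3.2(ii) is the definition of the map $\Phi_D$ in [L4, 8.9].
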